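\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}

\begin{document}

\title[Maximising Bernoulli measures by compactness]{Maximising Bernoulli measures for countable branched systems: a proof by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Baker and Jurga proved that one of the measures under which the continued fraction digits are i.i.d.\ has maximal dimension, and they obtained the same conclusion for a class of countable branched systems. We give a short, self-contained proof of their general theorem, based on Fatou's lemma, the strong law of large numbers and the mass distribution principle. The proof also removes their monotonicity and orientation assumptions.
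\end{abstract}

\keywords{Continued fractions, Bernoulli measures, Hausdorff dimension, relative entropy.}
\maketitle

\section{Introduction}

The continued fraction expansion
$$\Pi((a_i))=\cfrac{1}{a_1+\cfrac{1}{a_2+\cdots}}$$
identifies $\N^{\N}$ with the irrational numbers in $(0,1)$, and it turns the shift into the Gauss map $T(x)=1/x \pmod 1$. Choosing the digits independently according to a probability vector $\p=(p_i)_{i=1}^\infty$ gives a Bernoulli measure $m_\p$ on $\N^\N$, and hence a $T$-invariant measure $\mu_\p:=\Pi_*m_\p$. We measure the size of $\mu_\p$ by its dimension
$$\dim\mu_\p:=\inf\{\dim_H A: A\text{ is Borel and }\mu_\p(A)=1\}.$$
Results of Kinney and Pitcher \cite{KP} and Walters \cite{Wal} imply that $\dim\mu_\p<1$ when $\p$ has finite entropy. Kifer, Peres and Weiss \cite{KPW} made this uniform by establishing a \emph{dimension gap}.

\begin{theorem}[Kifer, Peres and Weiss]\label{thm:KPW}
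Every $\mu_\p$ has dimension at most $1-10^{-7}$.
\end{theorem}

Rapaport \cite{Rap} found a gap for independent digits that need not be identically distributed, and Jurga \cite{Jur} gave a thermodynamic proof of a gap for Bernoulli measures. Baker and Jurga \cite{BJ} showed that the supremum of the dimensions is attained.

\begin{theorem}[Baker and Jurga]\label{thm:cf}
For the Gauss map, the function $\p\mapsto\dim\mu_\p$ has a maximum on the set of probability vectors.
\end{theorem}

They deduced this from a theorem on countable branched systems. Our purpose is to give a simpler proof of that theorem, which is contained in Theorem \ref{thm:main} below.

The proof in \cite{BJ} and the shorter proof that Pollicott \cite{Pol} later gave for the Gauss map follow a common plan. They quote the formula for dimension as entropy divided by Lyapunov exponent, and use a separate result to exclude infinite entropy. They then reduce to finitely many digits, prove a uniform decay estimate for the maximisers on finite alphabets, and pass to a limit. The decay estimate requires knowing how the Lyapunov exponent responds to a change in $\p$. Baker and Jurga control this by a coupling, which is where their monotonicity assumptions enter. Pollicott uses Lagrange multipliers and second derivatives of the pressure.

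We need none of these steps. Write $I_w$ for the interval of points whose expansion begins with the word $w$, and $p_w$ for the probability of that word. For a suitable constant $C$, let $K_t$ be the set of $\p$ satisfying
$$\sum_{w\in\N^n}p_w\log\frac{|I_w|^t}{p_w}\geq -C\qquad\text{for all }n.$$
The point of keeping entropy and length together in one series is that each term is at most $|I_w|^t$, whatever $\p$ may be. When these bounds are summable, $K_t$ is compact. The law of large numbers places $K_t$ between $\{\p:\dim\mu_\p>t\}$ and $\{\p:\dim\mu_\p\geq t\}$. So any vector common to all the nonempty sets $K_t$ is a maximiser.

The ideas used here have a history. Fan, Jordan, Liao and Rams \cite[Sections 2 and 6]{FJLR} showed, for general invariant measures, that keeping the ratio of entropy to Lyapunov exponent away from and above the critical exponent yields both a bound on the Lyapunov exponent and a form of upper semicontinuity. Our estimate \eqref{eq:moment} is a version of their bound. Their semicontinuity argument truncates to finite alphabets, and we replace it by Fatou's lemma. Iommi, Jordan and Velozo \cite{IJV} have recently generalised the gap in Theorem \ref{thm:KPW} using a related theory of pressure at infinity. Up to sign and normalisation, the series above is a relative entropy, and the compactness of sublevel sets of relative entropy is classical \cite[Section 1.4]{DE}. Finally, Proposition \ref{prop:dim} adapts the usual proof of the dimension formula; see \cite{Bil,KP,MU}. No result from these works is assumed in our proof.

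Section \ref{sec:prelim} introduces countable branched systems and states Theorem \ref{thm:main}, which is proved in Section \ref{sec:proof}. Section \ref{sec:final} contains the application to the Gauss map and some comments.

\section{Preliminaries}\label{sec:prelim}

Let $I_1,I_2,\ldots$ be disjoint nonempty open subintervals of $(0,1)$, and let $T$ map each $I_i$ onto $(0,1)$ as a $C^2$ diffeomorphism. We make two assumptions.
\begin{enumerate}
\item[(E)] (Expansion). There are $l\in\N$ and $\Lambda>1$ with $|(T^l)'|\geq\Lambda$ wherever $T^l$ is defined.
\item[(R)] (R\'enyi condition). There is $\kappa<\infty$ with $|T''(x)|\leq\kappa|T'(y)T'(z)|$ whenever $x,y,z$ lie in the same interval $I_i$.
\end{enumerate}
The critical exponent of the system is
$$s_0:=\inf\Big\{s>0:\sum_{i=1}^\infty|I_i|^s<\infty\Big\}\leq 1.$$

Denote by $\phi_i:(0,1)\to I_i$ the inverse branches of $T$. For a word $w=i_1\ldots i_n\in\N^n$ and a probability vector $\p$, put
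$$\phi_w:=\phi_{i_1}\circ\cdots\circ\phi_{i_n},\qquad I_w:=\phi_w((0,1)),\qquad p_w:=p_{i_1}\cdots p_{i_n}.$$
For each $n$ the intervals $I_w$, $w\in\N^n$, are disjoint. Let $\delta_n$ be the supremum of their lengths, with $\delta_0:=1$. By (E), $\delta_n\leq\Lambda^{-\lfloor n/l\rfloor}$. We may therefore define $\Pi((a_i))$ to be the unique point of $\bigcap_n\overline{I_{a_1\ldots a_n}}$, and set $\mu_\p:=\Pi_*m_\p$ as before.

\begin{theorem}\label{thm:main}
Let $T$ satisfy {\rm (E)} and {\rm (R)}. If $\dim\mu_\p>s_0$ for some probability vector $\p$, then there is a probability vector $\p^*$ with
$$\dim\mu_{\p^*}=\sup_\p\dim\mu_\p.$$
Moreover, $\p^*$ has finite entropy.
\end{theorem}

This contains \cite[Theorem 2.1]{BJ}, where (E) and (R) are conditions (3) and (4). That theorem also assumes that the $I_i$ fill $(0,1)$ consecutively, that the branches have a common orientation, that $T'$ is monotone, that $(T^2)'$ satisfies a monotonicity condition in the orientation reversing case, and that $s_0<1$. Baker and Jurga expected the condition on $(T^2)'$ to be unnecessary.

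As in \cite{BJ}, a criterion for a dimension gap follows, since $\sup_\p\dim\mu_\p$ is either attained or at most $s_0$.

\begin{corollary}\label{cor:gap}
Let $T$ satisfy {\rm (E)} and {\rm (R)}, with $s_0<1$. If no $\mu_\p$ has dimension $1$, then $\sup_\p\dim\mu_\p<1$.
\end{corollary}

Condition (R) is needed only for the following standard distortion estimate.

\begin{lemma}\label{lem:distortion}
There is $C\geq0$ such that, for all $k\in\N$ and all words $w_1,\ldots,w_k$,
\begin{equation}\label{eq:distortion}
\Big|\log|I_{w_1\ldots w_k}|-\sum_{j=1}^k\log|I_{w_j}|\Big|\leq kC.
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $\log|\phi_i'|$ is $-(T''/(T')^2)\circ\phi_i$, so $\log|\phi_i'|$ is $\kappa$-Lipschitz. For a word $u=i_1\ldots i_n$ we have $\log|\phi_u'|=\sum_{j=1}^n\log|\phi_{i_j}'\circ\phi_{i_{j+1}\ldots i_n}|$, and the $j$th term oscillates by at most $\kappa\delta_{n-j}$. Thus $\log|\phi_u'|$ oscillates by at most $C:=\kappa\sum_{m\geq0}\delta_m<\infty$. For any word $v$, both $|I_u|$ and $|I_{uv}|/|I_v|$ are averages of $|\phi_u'|$, so their logarithms differ by at most $C$. Now use induction on $k$.
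\end{proof}

We fix this $C$ from now on. We shall use two textbook facts.
\begin{itemize}
\item \emph{The strong law of large numbers.} If $X_1,X_2,\ldots$ are i.i.d.\ with integrable positive part, then $\frac1k\sum_{j=1}^kX_j\to\mathbb{E}X_1\in[-\infty,\infty)$ almost surely.
\item \emph{The mass distribution principle} \cite[Section 4.1]{Fal}. Let $\nu$ be a finite Borel measure on $\mathbb{R}$ and let $c,\gamma>0$. If $\nu(U)\leq c|U|^\gamma$ for all sufficiently short nondegenerate intervals $U$, then $\dim_HA\geq\gamma$ for every Borel set $A$ with $\nu(A)>0$.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section $t\in(s_0,1]$. For a probability vector $\p$ and $n\in\N$, define
$$F_n(t,\p):=\sum_{w\in\N^n}p_w\log\frac{|I_w|^t}{p_w},\qquad L_n(\p):=\sum_{w\in\N^n}p_w\log\frac1{|I_w|},$$
where terms with $p_w=0$ are zero. Since $x\log(y/x)\leq y$ for $x,y>0$, and by \eqref{eq:distortion},
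\begin{equation}\label{eq:majorant}
p_w\log\frac{|I_w|^t}{p_w}\leq|I_w|^t\qquad\text{and}\qquad\sum_{w\in\N^n}|I_w|^t\leq\Big(e^C\sum_{i=1}^\infty|I_i|^t\Big)^n<\infty.
\end{equation}
So $F_n(t,\p)$ is well defined in $[-\infty,\infty)$. Let
$$K_t:=\{\p: F_n(t,\p)\geq-C\text{ for all }n\in\N\}.$$
These sets decrease as $t$ increases, because $|I_w|\leq1$.

\subsection{Compactness}
We give the set of probability vectors the (metrisable) topology of coordinatewise convergence.

\begin{proposition}\label{prop:compact}
The set $K_t$ is compact, and $L_1$ is bounded on it.
\end{proposition}

\begin{proof}
Fix $s\in(s_0,t)$. For $\p\in K_t$, \eqref{eq:majorant} gives
\begin{equation}\label{eq:moment}
-C\leq F_1(t,\p)=F_1(s,\p)-(t-s)L_1(\p)\leq\sum_{i=1}^\infty|I_i|^s-(t-s)L_1(\p).
\end{equation}
Hence $L_1$ is bounded on $K_t$. As $\log(1/|I_i|)\to\infty$, it follows that $\sum_{i>N}p_i\to0$ as $N\to\infty$, uniformly on $K_t$. Every sequence in $K_t$ therefore has a subsequence $(\p^{(j)})$ converging coordinatewise to a \emph{probability} vector $\q$. Each term of $F_n(t,\p)$ is continuous in $\p$ and is bounded above by the summable majorant in \eqref{eq:majorant}. By Fatou's lemma,
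$$F_n(t,\q)\geq\limsup_{j\to\infty}F_n(t,\p^{(j)})\geq-C$$
for every $n$, so $\q\in K_t$.
\end{proof}

\subsection{A criterion for dimension}

\begin{proposition}\label{prop:dim}
Let $\p$ be a probability vector.
\begin{enumerate}
\item[(a)] If $\p\notin K_t$, then $\dim\mu_\p\leq t$.
\item[(b)] If $\p\in K_t$, then $\dim\mu_\p\geq t$ and $\p$ has finite entropy.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $n$, cut each sequence in $\N^\N$ into consecutive words $w_1,w_2,\ldots$ of length $n$, and put $v_k:=w_1\ldots w_k$. Under $m_\p$ the $w_j$ are i.i.d.\ with law $(p_w)_{w\in\N^n}$, and $p_{v_k}=p_{w_1}\cdots p_{w_k}>0$ almost surely.

(a) Choose $n$ with $F_n(t,\p)<-C$. By \eqref{eq:distortion} and $t\leq1$,
$$\log\frac{|I_{v_k}|^t}{p_{v_k}}\leq\sum_{j=1}^k\Big(C+\log\frac{|I_{w_j}|^t}{p_{w_j}}\Big).$$
The summands are i.i.d.\ with integrable positive part, by \eqref{eq:majorant}, and their mean $C+F_n(t,\p)$ is negative. So, almost surely, $|I_{v_k}|^t\leq p_{v_k}$ for all large $k$. Thus $\mu_\p(\bigcup_NA_N)=1$, where
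$$A_N:=\bigcap_{k\geq N}\ \bigcup\big\{\overline{I_v}:v\in\N^{kn},\ |I_v|^t\leq p_v\big\}.$$
For each $k\geq N$, the inner union covers $A_N$ by intervals of length at most $\delta_{kn}$ with $\sum|I_v|^t\leq\sum p_v\leq1$. Hence $\dim_HA_N\leq t$ for all $N$, and $\dim\mu_\p\leq t$.

(b) Write $L_n=L_n(\p)$. By \eqref{eq:distortion} and Proposition \ref{prop:compact},
$$\log(1/\delta_n)\leq L_n\leq n(L_1+C)<\infty.$$
In particular $L_n\to\infty$, and
$$-\sum_{w\in\N^n}p_w\log p_w=F_n(t,\p)+tL_n\in[tL_n-C,\infty).$$
The case $n=1$ shows that $\p$ has finite entropy. Now put $\alpha:=tL_n-C-1$ and $\beta:=L_n+C+1$, with $n$ so large that $\alpha>0$. Apply the strong law to $\log p_{w_j}$ and to $\log|I_{w_j}|$, and use \eqref{eq:distortion}. Almost surely, for all large $k$,
\begin{equation}\label{eq:typical}
p_{v_k}\leq e^{-k\alpha}\qquad\text{and}\qquad|I_{v_k}|\geq e^{-k\beta}.
\end{equation}
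Choose $N$ so that the set $G$ of sequences satisfying \eqref{eq:typical} for all $k\geq N$ has positive measure, and let $\nu:=\Pi_*(m_\p|_G)$.

Let $U$ be an interval with $0<|U|<e^{-N\beta}$, and take $k\geq N$ with $e^{-(k+1)\beta}\leq|U|<e^{-k\beta}$. Among disjoint open intervals longer than $U$, at most two have closure meeting $U$. So $v_k$ takes at most two values on $G\cap\Pi^{-1}(U)$, and \eqref{eq:typical} gives
$$\nu(U)\leq2e^{-k\alpha}\leq2e^{\alpha}|U|^{\alpha/\beta}.$$
Every Borel set of full $\mu_\p$ measure has positive $\nu$ measure, so $\dim\mu_\p\geq\alpha/\beta$ by the mass distribution principle. Finally, $\alpha/\beta\to t$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D:=\sup_\p\dim\mu_\p\in(s_0,1]$. The nested sets $K_t$, $s_0<t<D$, are compact by Proposition \ref{prop:compact} and nonempty by Proposition \ref{prop:dim}(a). They therefore have a common point $\p^*$. By Proposition \ref{prop:dim}(b), $\p^*$ has finite entropy and $\dim\mu_{\p^*}\geq t$ for every $t<D$.
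\end{proof}

\section{Proof of Theorem \ref{thm:cf} and final comments}\label{sec:final}

For the Gauss map, the hypothesis of Theorem \ref{thm:main} is checked in \cite{BJ} by a numerical estimate, and the authors ask for a general condition that implies it. The classical weights of Moran \cite{Mor} provide one.

\begin{proposition}\label{prop:divergence}
Let $T$ satisfy {\rm (E)} and {\rm (R)}. If $\sum_i|I_i|^{s_0}=\infty$, then $\dim\mu_\p>s_0$ for some $\p$.
\end{proposition}

\begin{proof}
Put $r_i:=e^{-C}|I_i|$ and choose $N$ with $\sum_{i\leq N}r_i^{s_0}>1$. Since $\sum_ir_i\leq1$, there is $t\in(s_0,1]$ with $\sum_{i\leq N}r_i^t=1$. Let $p_i:=r_i^t$ for $i\leq N$ and $p_i:=0$ for $i>N$. By \eqref{eq:distortion}, $p_w\leq|I_w|^t$ for every word $w$. Hence $F_n(t,\p)\geq0$ for all $n$, and Proposition \ref{prop:dim}(b) gives $\dim\mu_\p\geq t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cf}]
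Here $I_i=(\frac1{i+1},\frac1i)$. For $x\in I_i$ we have $xT(x)=1-ix<\frac12$, so $|(T^2)'(x)|=(xT(x))^{-2}>4$ wherever $T^2$ is defined. For $x,y,z\in I_i$,
$$\Big|\frac{T''(x)}{T'(y)T'(z)}\Big|=\frac{2y^2z^2}{x^3}\leq\frac{2(i+1)^3}{i^4}\leq16.$$
Thus (E) and (R) hold. As $|I_i|=1/(i(i+1))$, we have $s_0=1/2$ and $\sum_i|I_i|^{1/2}=\infty$. The result follows from Proposition \ref{prop:divergence} and Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
For $t\in(s_0,1]$, Proposition \ref{prop:dim} gives
$$\{\p:\dim\mu_\p\geq t\}=\bigcap_{s_0<s<t}K_s,$$
so this set is compact. Consequently the dimension attains its supremum on every closed family of probability vectors on which that supremum exceeds $s_0$. In particular, one may forbid any set of digits.
\end{remark}

\begin{remark}
Our argument gives no numerical value for the gap in Corollary \ref{cor:gap}. It does not address the uniqueness of $\p^*$, a question raised in \cite{BJ}, or the rate of decay of its entries, which is studied for the Gauss map in \cite{Pol}.
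\end{remark}

\begin{thebibliography}{99}

\bibitem{BJ} S. Baker, N. Jurga, \textit{Maximising Bernoulli measures and dimension gaps for countable branched systems,} Ergodic Theory Dynam. Systems, doi:10.1017/etds.2020.41. Our references are to the February 2018 version, arXiv:1802.07585.

\bibitem{Bil} P. Billingsley, \textit{Ergodic theory and information,} Wiley, New York, 1965.

\bibitem{DE} P. Dupuis, R. S. Ellis, \textit{A weak convergence approach to the theory of large deviations,} Wiley, New York, 1997.

\bibitem{Fal} K. Falconer, \textit{Fractal geometry: mathematical foundations and applications,} 2nd ed., Wiley, Chichester, 2003.

\bibitem{FJLR} A.-H. Fan, T. Jordan, L. Liao, M. Rams, \textit{Multifractal analysis for expanding interval maps with infinitely many branches,} Trans. Amer. Math. Soc. 367 (2015), 1847--1870; arXiv:1110.2856.

\bibitem{IJV} G. Iommi, T. Jordan, A. Velozo, \textit{Pressure at infinity and large deviations,} arXiv:2609.16220 (2026).

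\bibitem{Jur} N. Jurga, \textit{A new proof of the dimension gap for the Gauss map,} Math. Proc. Cambridge Philos. Soc., published online 2021; arXiv:1806.00841.

\bibitem{KPW} Y. Kifer, Y. Peres, B. Weiss, \textit{A dimension gap for continued fractions with independent digits,} Israel J. Math. 124 (2001), 61--76.

\bibitem{KP} J. Kinney, T. Pitcher, \textit{The dimension of some sets defined in terms of $f$-expansions,} Z. Wahrscheinlichkeitstheorie und Verw. Gebiete 4 (1965/66), 293--315.

\bibitem{MU} R. D. Mauldin, M. Urba\'nski, \textit{Graph directed Markov systems: geometry and dynamics of limit sets,} Cambridge Tracts in Mathematics 148, Cambridge University Press, 2003.

\bibitem{Mor} P. A. P. Moran, \textit{Additive functions of intervals and Hausdorff measure,} Proc. Cambridge Philos. Soc. 42 (1946), 15--23.

\bibitem{Pol} M. Pollicott, \textit{Maximizing dimension for Bernoulli measures and the Gauss map,} arXiv:2204.07794 (2022).

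\bibitem{Rap} A. Rapaport, \textit{A dimension gap for continued fractions with independent digits -- the non stationary case,} Israel J. Math. 227 (2018).

\bibitem{Wal} P. Walters, \textit{Invariant measures and equilibrium states for some mappings which expand distances,} Trans. Amer. Math. Soc. 236 (1978), 121--153.

\end{thebibliography}

\end{document}
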